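\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\spinc}{\ensuremath{\mathrm{spin}^c}}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Capping off and quadratic growth of reduced Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reinoso showed that the reduced Heegaard Floer homology of a 3-manifold constrains how the fractional Dehn twist coefficients of its open books behave under capping off. His constraint is a lower bound which is linear in the twisting at the capped boundary component. We replace it by a bound which is quadratic in the twisting at two components. The new bound has the optimal order of growth, and it needs no homological hypothesis when the binding has two components. We also prove that a two-component fibered link in an L-space cannot have one twist coefficient below $-1$ and the other above $1$.
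\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Throughout, $(S,\phi)$ is an open book for a closed oriented 3-manifold $Y$, with binding components $B_1,\dots,B_r$ and $r\geq2$. We write $D_\gamma$ for the positive Dehn twist along $\gamma$, and $\tau_B(S,\phi)$ for the fractional Dehn twist coefficient at a boundary component $B$. For two arcs leaving the same boundary point, $\alpha\leq\beta$ means that $\beta$ lies weakly to the right of $\alpha$. Floer groups have coefficients in $\ff=\mathbb Z/2$. The contact class is $c(S,\phi)\in\HF^+(-Y)$, and $c_\red(S,\phi)$ is its image in $\HF^+_\red(-Y)$, the cokernel of a high power of $U$. We need the following standard facts.

\begin{thm}[\cite{hkm1,ik,kr,oscontact}]\label{fdtc}
Let $\alpha$ be an essential arc starting on $B$.
\begin{enumerate}
\item $\tau_B$ is a homogeneous quasimorphism, and $\tau_B(S,D_B\phi)=\tau_B(S,\phi)+1$.
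\item If $\phi(\alpha)\geq\alpha$ then $\tau_B\geq0$, and if $\phi(\alpha)\leq\alpha$ then $\tau_B\leq0$.
\item If $\phi(\alpha)<\alpha$, then $(S,\phi)$ is overtwisted and $c(S,\phi)=0$.
\item $\tau_B$ is determined by the order of the arcs $D_B^m(\alpha)$ and $\phi^n(\alpha)$. So if $S$ is not an annulus, $\tau_B$ is unchanged when we twist along other boundary components, or extend $\phi$ over surfaces of positive genus attached to them.
\end{enumerate}
\end{thm}

Let $(S_0,\phi_0)$ be the open book obtained by capping off $B_1$ with a disk. Its ambient manifold $Y_0$ is the page-framed surgery on $B_1$. If $r=2$, we call its binding $B$. Baldwin and Etnyre \cite{be} found that $\tau_B(S_0,\phi_0)$ can be arbitrarily far from $\tau_{B_2}(S,\phi)$. Reinoso \cite[Theorem 1.4]{rei} then proved the following constraint: if $Y_0$ is a rational homology sphere, $c_\red(S_0,\phi_0)\neq0$, and $\tau_{B_1}(S,\phi)<-a$ for an integer $a$, then
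\begin{equation}\label{linear}
\dim\HF^+_\red(Y)\geq a.
\end{equation}
For $r=2$, the hypothesis on $c_\red$ holds as soon as $\tau_B(S_0,\phi_0)>1$. The bound \eqref{linear} does not see any further twisting of the capped-off open book. Our main results, Theorems \ref{general} and \ref{two}, do.

\subsection{L-space case}
By \cite[Corollary 1.3]{rei}, an L-space has no open book with $r=2$, $\tau_{B_1}(S,\phi)<-1$ and $\tau_B(S_0,\phi_0)>1$. We show that the same holds with the \emph{uncapped} coefficient in place of the capped one.

\begin{thm}\label{lspace}
Suppose $r=2$, $\tau_{B_1}(S,\phi)<-1$ and $\tau_{B_2}(S,\phi)>1$. Then $Y$ is not an L-space.
\end{thm}

The inequalities must be strict (Example \ref{cable}). The theorem applies to open books for which both capped coefficients lie in $(-1,1)$, where Reinoso's corollary gives no information (Example \ref{indep}).

\subsection{Non-L-space case}
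For integers $a\geq1$ and $b\geq0$, put
$$\cN(a,b)=a+\sum_{k=1}^{b-1}\max\{a-k-1,\,0\}.$$
Thus $\cN(a,0)=a$, while
$$\cN(a,b)=ab-\tfrac12(b-1)(b+2)\ \text{ for }1\leq b\leq a,\qquad \cN(a,b)=\tbinom a2+1\ \text{ for }b\geq a.$$

\begin{thm}\label{general}
Suppose that $b_1(Y_0)\leq b_1(Y)$. If $\tau_{B_1}(S,\phi)<-a$ and $c_\red(S_0,D_{B_2}^{-b}\phi_0)\neq0$, then
$$\dim\HF^+_\red(Y)\geq\cN(a,b).$$
\end{thm}

The case $b=0$ is \eqref{linear} under a weaker homological hypothesis. For $r\geq3$ that hypothesis cannot be dropped (Example \ref{homol}). For $r=2$ it can.

\begin{thm}\label{two}
Suppose $r=2$ and $a,b\geq1$. If $\tau_{B_1}(S,\phi)<-a$ and $\tau_B(S_0,\phi_0)>b$, then
$$\dim\HF^+_\red(Y)\geq\cN(a,b).$$
\end{thm}

Quadratic growth is the most one can ask for (Example \ref{brieskorn}), and no bound of this kind can tend to infinity with $b$ when $a$ is fixed (Example \ref{cable}).

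Write $d=\dim\HF^+_\red(Y)$. The bound \eqref{linear} controls the capped coefficient only when $\tau_{B_1}(S,\phi)<-d-1$. Theorem \ref{two} lowers this threshold from about $d$ to about $\sqrt{2d}$.

\begin{cor}\label{threshold}
Suppose $r=2$ and $\tau_{B_1}(S,\phi)<-a$ for an integer $a\geq1$ with $a(a-1)\geq2d$. Then $\tau_B(S_0,\phi_0)\leq1+2d/a$.
\end{cor}

\subsection{Floer homology of branched covers}
Let $\Sigma_n$ be the $n$-fold cyclic branched cover of the binding, with open book $(S,\phi^n)$. In \cite[Corollary 1.7]{rei}, $\dim\HF^+_\red(\Sigma_n)$ is bounded below linearly in $n$, provided the capped-off covers are rational homology spheres.

\begin{cor}\label{cyclic}
Suppose $r=2$ and $x=-\tau_{B_1}(S,\phi)>0$.
\begin{enumerate}
\item If $y=\min\{x,\tau_B(S_0,\phi_0)\}$ is positive, then
$$\liminf_{n\to\infty}n^{-2}\dim\HF^+_\red(\Sigma_n)\geq xy-\tfrac12y^2.$$
\item If $y'=\min\{x,\tau_{B_2}(S,\phi)\}$ is positive, then $\Sigma_n$ is not an L-space for any $n>1/y'$.
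\end{enumerate}
\end{cor}

Kalelkar and Roberts \cite{kalrob} construct taut foliations on fillings near the page multislope, in a range which depends on the monodromy. The threshold in (2) depends only on the two coefficients.

\subsection{Ingredients for the proofs}
Hedden and Mark \cite{hm} bounded the twist coefficient of a fibered knot by finding a large kernel in an exact triangle with twisted coefficients. Reinoso adapted their method to links, using the contact class of $(S_0,\phi_0)$. More recently, Binns and Hubbard \cite{bh} bounded the \emph{link} Floer homology of a binding from below, linearly in its twist coefficients. We know of no earlier superlinear bound of this type for the ambient manifold.

We use the same triangle as Hedden--Mark and Reinoso, but we feed it $b$ classes rather than one. To construct them, we compare $\phi$ with a reducible model. When $r=2$ and $S$ has genus $g\geq1$, write $S=\Sigma\cup_C(\text{pair of pants})$, where $\Sigma$ has genus $g$ and boundary $C$. Let $\psi$ be the product of the positive twists along a chain of $2g$ curves in $\Sigma$, so that $(\Sigma,\psi)$ is the open book of the torus knot $T(2,2g+1)$.

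\begin{prop}\label{straight}
Suppose $r=2$, $g\geq1$ and $\tau_{B_1}(S,\phi)<0$. There is an integer $\ell_0$ such that, for all large $m$, the mapping class $D_{B_2}^{\ell_0}D_C^m\psi\phi^{-1}$ is a product of positive twists along non-separating curves.
\end{prop}

The point is that the model $D_{B_2}^{\ell_0}D_C^m\psi$ has no twisting at $B_1$. The proof uses monotone sequences of disjoint arcs, an idea from \cite{hkm1}. Capping off the model gives a Brieskorn sphere, where we can compute using \cite{osplumb}. The same Brieskorn open books serve as targets of Stein cobordisms in \cite{ko}, and detecting classes by the maps of a filling goes back to Plamenevskaya \cite{pl}.

Our source of nonvanishing is a theorem of Conway.

\begin{thm}[{\cite[Theorem 1.1(2)]{con}}]\label{conway}
Let $(\Sigma,\eta)$ be an open book of positive genus with connected binding. If $c(\Sigma,D_{\partial\Sigma}\eta^{-1})=0$, then $c_\red(\Sigma,\eta)\neq0$. In particular, $c_\red(\Sigma,\eta)\neq0$ if $\tau_{\partial\Sigma}(\Sigma,\eta)>1$.
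\end{thm}

Theorem \ref{lspace} needs one more ingredient. If $M_0$ fibers over the circle with closed fiber of genus $g\geq2$, let $\HF^+_{\mathrm{top}}(\pm M_0)$ be the sum of the Floer groups over the \spinc-structures whose Chern class evaluates to $2g-2$ on the fiber. This group is $\ff$ \cite[Theorem 5.2]{ossymp}. By conjugation symmetry, the orientation of the fiber will not matter.

\begin{prop}\label{zero}
Let $J\subset M$ be a fibered knot of genus $g\geq2$ whose open book has $c_\red\neq0$, and let $M_0$ be the $0$-surgery on $J$. Then the trace of the surgery induces
\begin{enumerate}
\item a surjection $\HF^+(M)\to\HF^+_{\mathrm{top}}(M_0)$, and
\item an injection $\HF^+_{\mathrm{top}}(-M_0)\to\HF^+_\red(-M)$.
\end{enumerate}
\end{prop}

Given this, Theorem \ref{lspace} follows by capping off with punctured tori instead of disks (compare \cite{w}), which leaves the other twist coefficient unchanged.

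\begin{proof}[Proof of Theorem \ref{lspace}]
The two coefficients of an annulus agree, so $S$ is not an annulus. Take the boundary connected sum of $(S,\phi)$ with the open book of the left-handed trefoil at $B_1$, and with that of the right-handed trefoil at $B_2$. The result is an open book for $Y$, with binding $B_1'\cup B_2'$. Let $Y_i$ be obtained by capping off $B_i'$, and let $Y_{12}$ be the mapping torus obtained by capping off both. Its fiber has genus at least two.

The open book of $Y_1$ is a positive stabilization of the one obtained from $(S,\phi)$ by gluing a punctured torus to $B_1$. The latter has twist coefficient $\tau_{B_2}(S,\phi)>1$. So the open book of $Y_1$ has $c_\red\neq0$, by Theorem \ref{conway}. For the same reason, the open book of $-Y_2$ given by the inverse monodromy has $c_\red\neq0$. By Proposition \ref{zero}, the composition
\begin{equation}\label{comp}
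\HF^+(-Y_2)\to\HF^+_{\mathrm{top}}(-Y_{12})\to\HF^+_\red(-Y_1)
\end{equation}
is nonzero.

By the composition law, \eqref{comp} is a sum of maps $F_{X,\fr u}$. Here $X$ is obtained from $-Y_2$ by attaching two 2-handles, first along $B_1'$ and then along the knot dual to $B_2'$. These knots are disjoint, and attaching the handles in the other order splits $X$ along $-Y$. If $Y$ were an L-space, each $F_{X,\fr u}$ would factor through $\HF^+(-Y)$, on which $U$ is surjective. Then \eqref{comp} would vanish.
\end{proof}

\section{The proof of Proposition \ref{zero}}

Let $\mathcal C=\mathit{CFK}^\infty(M,J)$ and $A=\mathcal C\{\max(i,j-g+1)\geq0\}$. Let $v:A\to\mathcal C\{i\geq0\}=\mathit{CF}^+(M)$ be the quotient map. The kernel of $v$ has homology $\widehat{\mathit{HFK}}(M,J,g)=\ff$. The generator of this group is dual to the bottom generator for $J\subset-M$, which defines the contact class. Hence the connecting map $\HF^+(M)\to\ff$ is the pairing with the image of the contact class in $\HF^-(-M)$; compare the proof of \cite[Theorem 1.1]{con}. This image is nonzero because $c_\red\neq0$. So $v_*$ is injective, with one-dimensional cokernel.

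The integer surgery sequence \cite[Theorem 9.19]{osprop} and the large surgery formula \cite[Section 4]{osknot} give an exact sequence
$$\cdots\to\HF^+(M)\xrightarrow{F}\HF^+_{\mathrm{top}}(M_0)\to H_*(A)\xrightarrow{v'}\HF^+(M)\to\cdots,$$
where $F$ is induced by the trace of the $0$-surgery. It splits along the \spinc-structures on $M$.

We claim that $v'$ and $v_*$ have the same index, meaning $\dim\ker-\dim\operatorname{coker}$. In a non-torsion \spinc-structure, the source and target are finite-dimensional, so this is clear. In a torsion one, $v'$ is $v_*$ plus terms of strictly lower degree, because $g-1>0$. Also $v_*$ is an isomorphism in all high degrees. So both maps induce isomorphisms modulo the finite-dimensional subspaces of elements below a fixed high degree, and the claim follows.

Thus $v'$ has index $-1$. The dimensions of its kernel and cokernel add up to $\dim\HF^+_{\mathrm{top}}(M_0)=1$. So $v'$ is injective and $F$ is onto, which is (1). Since $U$ acts as zero on $\HF^+_{\mathrm{top}}(M_0)$, the map $F$ descends to a surjection of reduced groups. Its transpose under the duality of \cite[Theorem 3.5]{osfour} is the map in (2). \qed

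\section{The proof of Proposition \ref{straight}}

Fix $p\in B_1$. Let $\mathcal A$ be the set of arcs from $p$ to $B_2$, up to isotopies which may slide the endpoint on $B_2$. The relation $\leq$ is a total order on $\mathcal A$, and $D_{B_2}$ acts trivially. Write $\alpha\preceq\beta$ if some product of positive twists takes $\alpha$ to $\beta$ in $\mathcal A$. This relation is transitive, and it implies $\alpha\leq\beta$. Let $\alpha_0\in\mathcal A$ be an arc in the pair of pants bounded by $B_1$, $B_2$ and $C$.

\begin{lem}\label{disjoint}
If $\alpha$ and $\beta$ have disjoint interiors and $\beta$ leaves $p$ to the right of $\alpha$, then $\alpha\preceq\beta$.
\end{lem}

\begin{proof}
Collapse $B_2$ to a marked point $q$, so that $\alpha\cup\beta$ is an embedded circle. Push this circle off itself to the right of $\alpha$, and then push a small piece of it across $q$. The resulting curve $\gamma$ meets $\alpha$ once, near $q$. The arc $D_\gamma(\alpha)$ follows $\alpha$ to this point, turns right and runs back beside $\alpha$, and then follows $\beta$. So $D_\gamma(\alpha)=\beta$ in $\mathcal A$.
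\end{proof}

\begin{lem}\label{between}
For every $\beta\in\mathcal A$ there is an integer $n$ with $D_{B_1}^n(\beta)\preceq\alpha_0\preceq D_{B_1}^{n+1}(\beta)$.
\end{lem}

\begin{proof}
View $S$ as the complement of a small disk in $S_0$. We record a position of this disk by a unit tangent vector of $S_0$, based at its center and pointing to $p$. Call a position \emph{docked} if the disk is next to $B_2$ and the vector points straight at $B_2$. A docked position has an obvious short arc from $p$ to $B_2$. We may assume that the initial position is docked, with short arc $\alpha_0$.

A path of positions from the initial one to a docked one extends to an ambient isotopy of $S_0$. Pulling back the final short arc gives an element of $\mathcal A$, which depends only on the homotopy class of the path among such paths. Every $\beta$ arises in this way, by dragging the disk along $\beta$. Adding a full turn of the vector changes the arc by $D_{B_1}^{\pm1}$.

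A \emph{right hop} is a path in which the disk travels the length of a properly embedded arc $\delta\subset S_0$, while the vector makes a half turn from the backward tangent of $\delta$, through the right normal, to the forward tangent. \emph{Left hops} are defined in the same way with the left normal. Halfway through a hop, the old and new short arcs appear as the two halves of $\delta$, each joined to $p$ by a quarter of the boundary of the disk. Their interiors are disjoint. The new arc is on the left for a right hop, and on the right for a left hop. By Lemma \ref{disjoint}, the arcs decrease with respect to $\preceq$ along right hops and increase along left hops.

Now choose a path which gives $\beta$, and cut $S_0$ along $2g$ arcs into a polygon. If the center of the disk traces a path homotopic into $B_2$, then $\beta$ is $\alpha_0$ up to a power of $D_{B_1}$, and we are done. Otherwise, homotope the path of the center to a smooth curve $\sigma$ made of embedded chords of the polygon, each joining two \emph{distinct} sides and perpendicular to both. Lift $\sigma$ to a path of positions $\sigma^R$ as follows. The vector starts as the backward tangent, makes a quarter turn to the right normal, stays there, and makes a last quarter turn to the forward tangent. Define $\sigma^L$ using the left normal.

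Wherever $\sigma^R$ crosses a cutting arc, the vector is tangent to that arc. Insert a detour there: slide the disk along the cutting arc, in the direction of the vector, until it is docked, and then slide it back. This does not change the homotopy class. Between two consecutive dockings, the center follows one chord together with parts of the sides at its ends. These sides are distinct, so this is an embedded arc once it is pushed into the interior of the polygon. Along this arc the vector passes from backward, through the right normal, to forward.

So $\sigma^R$ is homotopic to a sequence of right hops, and likewise $\sigma^L$ to a sequence of left hops. The corresponding arcs satisfy $\beta^R\preceq\alpha_0\preceq\beta^L$. Both agree with $\beta$ up to a power of $D_{B_1}$. The two lifts differ by one full turn, so $\beta^L=D_{B_1}^{\pm1}(\beta^R)$. The sign is positive because $\beta^R\leq\beta^L$.
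\end{proof}

\begin{proof}[Proof of Proposition \ref{straight}]
Apply Lemma \ref{between} to $\beta=\phi(\alpha_0)$. If $n<0$, then $\alpha_0\leq\phi(\alpha_0)$ in $\mathcal A$, which contradicts $\tau_{B_1}(S,\phi)<0$. So $n\geq0$, and some product $\Pi$ of positive twists takes $\phi(\alpha_0)$ to $\alpha_0$ in $\mathcal A$.

Each twist curve $\gamma$ used here meets an arc from $B_1$ to $B_2$ once. If $\gamma$ separates, then it cobounds a subsurface with $B_2$. If that subsurface is an annulus, we omit $D_\gamma$. If not, we replace $D_\gamma$ by $D_\gamma D_{B_2}$, which the chain relation \cite[Section 4.4]{fm} writes as a product of positive non-separating twists. So we may assume that all twists in $\Pi$ are non-separating.

Now $\Pi\phi=D_{B_2}^{\ell_0}\chi$ for some integer $\ell_0$, where $\chi$ fixes $\alpha_0$ and is therefore supported in $\Sigma$. Non-separating twists generate the mapping class group of $\Sigma$. By the chain relation, $D_C$ is a product of positive non-separating twists, and so is $D_CD_\gamma^{-1}$ for any non-separating $\gamma\subset\Sigma$. Hence so is $D_C^m\psi\chi^{-1}$ for all large $m$.
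\end{proof}

\section{The proofs of Theorems \ref{general} and \ref{two}}

\subsection{Cobordism maps}
We write $F_X=\sum_{\fr s}F_{X,\fr s}$. If $X=X_1\cup_MX_2$, then $F_{X_2,\fr s_2}\circ F_{X_1,\fr s_1}$ is the sum of the maps $F_{X,\fr u}$ over those $\fr u$ which restrict to $\fr s_1$ and $\fr s_2$. The sum has a single term if $M$ is a rational homology sphere \cite[Theorem 3.4]{osfour}.

Call a cobordism \emph{natural} if it takes the contact class to the contact class in one \spinc-structure, and to zero in all others. We use two kinds of natural cobordism, each obtained by turning a 2-handle cobordism upside down.
\begin{enumerate}
\item[(N1)] Adding positive twists along non-separating curves is Legendrian surgery. The resulting cobordism is natural \cite[Lemma 2.11]{gh}.
\item[(N2)] The cobordism which caps off a binding component with twist coefficient less than $1$ is natural. This is \cite[Proposition 1.8]{rei}, which builds on \cite{bal}.
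\end{enumerate}

Let $L\subset Y_0$ be the core of the surgery solid torus. It has infinite order in $H_1(Y_0)$ exactly when the page slope is the rational longitude of $B_1$, that is, when $b_1(Y_0)>b_1(Y)$. Let $R=\ff[\zeta]/(\zeta^a-1)$, with $u\in H^1(Y_0)$ acting as $\zeta^{u(L)}$.

Suppose $P$ is a 2-handle cobordism from an integer homology sphere $Z$ to $-Y_0$. Suppose $X$ is a 2-handle cobordism from $-Y_0$ to $M$ in which $L$ is rationally null-homologous, so that $u\mapsto u(L)$ vanishes on the image of $H^1(X)$. The twisted maps of \cite[Theorems 3.8 and 3.9]{osfour} then give $U$-equivariant maps
$$\ul F_{P,\fr p}:\HF^+(Z)\to\ul{\HF}^+(-Y_0;R),\qquad \ul F_{X,\fr x}:\ul{\HF}^+(-Y_0;R)\to\HF^+(M)\otimes R.$$
They are defined up to powers of $\zeta$, and the second is $R$-linear. For some integers $\mu(\fr u)$, they satisfy
\begin{equation}\label{twisted}
\ul F_{X,\fr x}\circ\ul F_{P,\fr p}(z)=\sum_{\fr u|_P=\fr p,\ \fr u|_X=\fr x}F_{P\cup X,\fr u}(z)\otimes\zeta^{\mu(\fr u)}.
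\end{equation}

Let $Y'$ be the ambient manifold of $(S,D_{B_1}^a\phi)$, and let $W:-Y_0\to-Y'$ be its capping cobordism.

\begin{thm}[\cite{hm}; see also {\cite[Theorem 3.1]{rei}}]\label{triangle}
There is a $U$-equivariant exact triangle
$$\cdots\to\HF^+(-Y)\xrightarrow{f}\ul{\HF}^+(-Y_0;R)\xrightarrow{h}\HF^+(-Y')\to\cdots,$$
where $h(z)$ is the coefficient of $\zeta^0$ in $\sum_{\fr s}\ul F_{W,\fr s}(z)$, for suitable representatives of the twisted maps.
\end{thm}

Since $\ker h=\operatorname{im}f$, it suffices to find $\cN(a,b)$ elements of $\ker h$ which are linearly independent modulo a high power of $U$.

\subsection{The model}
Let $Z_n$ be the ambient manifold of $(\Sigma,D_C^n\psi)$. It is an integer homology sphere. It bounds the manifold $X_n$ obtained from $B^4$ by attaching $(-1)$-framed 2-handles along $n$ Seifert-parallel copies of $T(2,2g+1)$. Capping their cores with pages gives a basis $e_1,\dots,e_n$ of $H_2(X_n)$, with $e_i\cdot e_j=-\delta_{ij}$.

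We regard $X_n$ as a cobordism from $-Z_n$ to $S^3$, and its last $s$ handles as a cobordism $T:-Z_n\to-Z_{n-s}$. A \spinc-structure on $X_n$ or on $T$ is determined by its \emph{word}, the list of the odd integers $\langle c_1,e_j\rangle$. Let $\theta$ generate $\ker U\subset\HF^+(S^3)$.

For $\ell\geq1$ and $m\geq0$, consider the monodromy $\phi^+=D_{B_2}^\ell D_C^m\psi$ on the genus $g$ page with two boundary components. This page is the boundary connected sum, along $B_1$, of $\Sigma$ and an annulus with core parallel to $B_2$. So $\tau_{B_1}=0$, and the ambient manifold is the rational homology sphere $Y^+=Z_m\#L(\ell,\ell-1)$. It bounds $X^+=X_m\natural A_{\ell-1}$, where $A_{\ell-1}$ is the linear plumbing of $\ell-1$ spheres of square $-2$. Put $n=\ell+m$. Capping off $B_1$ gives a cobordism $W^+:-Z_n\to-Y^+$, and $W^+\cup X^+=X_n$.

\begin{lem}\label{model}
There are odd integers $\kappa,\lambda$ with $|\kappa-\lambda|=2$, and classes $v_k^n\in\HF^+(-Z_n)$ for $0\leq k\leq n$, with the following properties.
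\begin{enumerate}
\item $v_0^n$ is the contact class.
\item Let $k\leq n-s$. If the word of $\fr t$ uses only $\kappa$ and $\lambda$, with $i\leq k$ letters $\lambda$, then $F_{T,\fr t}(v_k^n)=v_{k-i}^{n-s}$. For all other $\fr t$, $F_{T,\fr t}(v_k^n)=0$.
\item $F_{W^+,\fr s}(v_k^n)\neq0$ for at most $k+1$ \spinc-structures $\fr s$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $n\geq1$. The class $e_1$ is represented by a sphere with one singular point, a cone on $T(2,2g+1)$. Resolving this point by $g+2$ blow-ups, with exceptional classes $E_i$, turns $X_n$ into a negative definite plumbing. Its vertices are
$$E_i-E_{i+1}\ \ (i<g),\qquad E_g-E_{g+1}-E_{g+2},\qquad E_{g+1}-E_{g+2},\qquad E_{g+2},$$
$$w=e_1-2(E_1+\dots+E_g)-E_{g+1}-E_{g+2},\qquad e_{j+1}-e_j\ \ (j<n).$$
Here $w^2=-(4g+3)$, and the only vertex $v$ whose valence exceeds $-v^2$ is $E_{g+2}$.

We can therefore apply \cite[Theorem 1.2]{osplumb}, which tells us two things. First, a class $z\in\HF^+(-Z_n)$ is determined by the function $K\mapsto F_K(z)$ on characteristic vectors of the plumbing. The same holds for $-Y^+$, using the disjoint union with a linear graph. Second, for a finite set $\Omega$, the function equal to $\theta$ on $\Omega$ and to $0$ elsewhere comes from a class if and only if every $K\in\Omega$ and every vertex $v$ satisfy
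\begin{equation}\label{adj}
|K(v)|\leq-v^2,\qquad\text{and}\qquad K\pm2\,\mathrm{PD}(v)\in\Omega\ \text{ whenever }K(v)=\mp v^2.
\end{equation}
By the blow-up formula, classes are also determined by their images under the maps of $X_n$, or of $X^+$. Moreover, taking the value $\theta$ on a set of words, and $0$ on all others, corresponds to the set $\Omega$ of vectors which have one of those words and have $K(E_i)=\pm1$ for all $i$.

When $\ell=1$, the model is a positive stabilization of $(\Sigma,D_C^{n-1}\psi)$, and $W^+$ is the one-handle cobordism from $-Z_n$ to $-Z_{n-1}$. This cobordism is natural by (N2). By induction, the contact class of $Z_n$ takes the value $\theta$ on a single word, which extends the word for $Z_{n-1}$, and it vanishes on all others. Condition \eqref{adj} at $e_{j+1}-e_j$ forces all letters of this word to equal one integer $\kappa$. Condition \eqref{adj} at $w$ then forces $|\kappa|\leq2g-1$. Choose $\lambda=\kappa\pm2$ with $|\lambda|\leq2g-1$.

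Now take all words with $k$ letters $\lambda$ and $n-k$ letters $\kappa$. The corresponding set $\Omega$ satisfies \eqref{adj}:
\begin{itemize}
\item At a vertex built from the $E_i$, the move in \eqref{adj} only changes signs of the $K(E_i)$.
\item At $e_{j+1}-e_j$, the move swaps two letters.
\item At $w$, we have $|K(w)|\leq4g+1<-w^2$.
\end{itemize}
Let $v_k^n$ be the resulting class, and let $v_0^0=\theta$. Then (1) holds. For (2), both sides have the same image under every map of $X_{n-s}$.

For (3), suppose $F_{W^+,\fr s}(v_k^n)\neq0$. Then some map of $X^+$ is nonzero on this class, so $\fr s$ is the restriction of a word in $\kappa,\lambda$ with $k$ letters $\lambda$. The group $H_2(W^+)\cong\mathbb Z$ is orthogonal to $H_2(X^+)$, which is spanned by $e_1,\dots,e_m$ and the $e_{j+1}-e_j$ with $j>m$. So it is spanned by a multiple of $e_{m+1}+\dots+e_n$. Hence $\fr s$ is determined by the number of letters $\lambda$ in the last $\ell$ places, and this number lies between $0$ and $k$.
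\end{proof}

\subsection{From the model to $Y_0$}
Assume the hypotheses of one of the two theorems. In particular, $S$ is not an annulus. We define an integer $s$ and a monodromy $\eta$ on $S_0$.

For Theorem \ref{general}, let $s=b$ and $\eta=D_{B_2}^{-s}\phi_0$.

For Theorem \ref{two}, let $s=b-1$. Curves on a page generate $H_1(Y_0)$, so there is a non-separating curve $\gamma\subset S_0$ such that $[L]$ is a multiple of $[\gamma]$ in $H_1(Y_0;\mathbb Q)$. Let $\eta=D_\gamma^{-1}D_B^{-s}\phi_0$. On an essential arc disjoint from $\gamma$, the map $D_B\eta^{-1}$ agrees with $D_B^b\phi_0^{-1}$, which has negative twist coefficient. So that arc is sent to the left, and Theorem \ref{conway} applies.

In both cases, then, $c_\red(S_0,\eta)\neq0$. Let $Q$ be the cobordism out of $-Y_0$ which removes twists to pass from $\phi_0$ to $\eta$. The knot $L$ is rationally null-homologous in $Q$. Let $I=\{0,\dots,\max(b-1,0)\}$.

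Next we reduce to two boundary components. At each $B_i$ with $i\geq3$, take the boundary connected sum with the open book of the right-handed trefoil. This changes none of the manifolds, contact classes or cobordisms defined so far. Each new boundary component has twist coefficient $0$, since the arc which cuts off the trefoil summand is fixed. This remains true after capping off other components besides $B_2$, and after twisting along $B_1$ or $B_2$.

Cap off all of the new components, and call the result $(\widehat S,\widehat\phi)$. If $r=2$, this is just $(S,\phi)$. The page $\widehat S$ has positive genus and boundary $B_1\cup B_2$. By Theorem \ref{fdtc}(4), $\tau_{B_1}(\widehat S,D_{B_1}^a\widehat\phi)<0$.

Apply Proposition \ref{straight} to $D_{B_1}^a\widehat\phi$. Choose $\ell\geq\max\{\ell_0,1\}$, and take $m$ so large that $m+\ell_0>2b$. We reach the model $\phi^+$ from $D_{B_1}^a\widehat\phi$ by adding positive non-separating twists, and then $\ell-\ell_0$ twists along $B_2$. Put $n=\ell+m$ and $v_k=v_k^n$.

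Performing the trefoil cappings and these twists on $(S_0,\phi_0)$, and turning the result upside down, gives a cobordism
$$P:-Z_n\to-Y_0.$$
Performing them on $(S,D_{B_1}^a\phi)$ and on $(S_0,\eta)$ gives cobordisms $P'$ and $P''$, where in $P''$ we also restore the twist along $\gamma$ if there is one. All handles are attached along disjoint page curves or binding components, so we may reorder them:
\begin{equation}\label{reorder}
P\cup W=W^+\cup_{-Y^+}P',\qquad\qquad P\cup Q=T\cup_{-Z_{n-s}}P''.
\end{equation}
By (N1), (N2) and Lemma \ref{model}, the cobordisms $P$ and $P''$ are compositions of natural ones. Hence
$$F_P(v_0)=c(S_0,\phi_0),\qquad F_{P''}(v_0^{n-s})=c(S_0,\eta).$$
If $r=2$, then $P$ and $P''$ are themselves natural, since each is a union of two natural cobordisms along a homology sphere.

\begin{lem}\label{few}
Fix $k\in I$ and a \spinc-structure $\fr p$ on $P$. At most $k+1$ extensions $\fr u$ of $\fr p$ to $P\cup W$ have $F_{P\cup W,\fr u}(v_k)\neq0$.
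\end{lem}

\begin{proof}
Since $Y^+$ is a rational homology sphere, $F_{P\cup W,\fr u}$ factors through $F_{W^+,\fr u|_{W^+}}$. The cobordism $P\cup W$ is built from a homology sphere by attaching 2-handles, each of which belongs to $P$ or to $W^+$. So $\fr u$ is determined by $\fr p$ and $\fr u|_{W^+}$. Now apply Lemma \ref{model}(3).
\end{proof}

\begin{lem}\label{detect}
For each $k\in I$ there is a set $\mathcal Q_k$ of \spinc-structures on $Q$ with the following properties, where $\fr u$ ranges over the \spinc-structures on $P\cup Q$ with $\fr u|_Q\in\mathcal Q_k$.
\begin{enumerate}
\item $F_{P\cup Q,\fr u}(v_j)=0$ for all $j<k$ and all $\fr u$.
\item $\sum_{\fr u}F_{P\cup Q,\fr u}(v_k)=c(S_0,\eta)$. If $r=2$, only one term of this sum is nonzero.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\fr t_k$ be the \spinc-structure on $T$ whose word is $k$ letters $\lambda$ followed by $s-k$ letters $\kappa$. The handles of $T$ are the handles of $Q$ attached along parallel copies of $B_2$. So the differences $e_i-e_j$ of their classes are represented by spheres in $Q$. In the setting of Theorem \ref{two}, the curve $B_2$ bounds a page of $S_0$, so the classes $e_i$ themselves are represented in $Q$. Let $\mathcal Q_k$ consist of the \spinc-structures whose Chern classes agree with that of $\fr t_k$ on the differences (for Theorem \ref{general}), or on the $e_i$ (for Theorem \ref{two}).

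Suppose that $\fr u|_Q\in\mathcal Q_k$, and that $F_{P\cup Q,\fr u}(v_j)\neq0$ for some $j\leq k$. By \eqref{reorder} and Lemma \ref{model}(2), the word of $\fr u|_T$ uses only $\kappa$ and $\lambda$, with at most $j$ letters $\lambda$. We claim that $\fr u|_T=\fr t_k$. This is immediate for Theorem \ref{two}, and also when $k=0$. In the remaining case $0<k<s$, so both letters occur in $\fr t_k$, and the differences determine the word.

It follows that $j=k$, which proves (1). Every $\fr u$ extending $\fr t_k$ has $\fr u|_Q\in\mathcal Q_k$. So the nonzero terms in (2) are exactly the nonzero terms of $F_{P''}\circ F_{T,\fr t_k}(v_k)=F_{P''}(v_0^{n-s})$.
\end{proof}

We will also use the following observation. Since $\tau_{B_1}(S,D_{B_1}^a\phi)<0$, the contact class of $Y'$ vanishes. So (N2) gives
\begin{equation}\label{kills}
F_{W,\fr s}\big(c(S_0,\phi_0)\big)=0\quad\text{for every }\fr s.
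\end{equation}

\begin{proof}[Proof of Theorem \ref{general}]
Put $\Xi_k=\sum_{\fr q\in\mathcal Q_k}F_{Q,\fr q}$. By Lemma \ref{detect}(2), $\Xi_k(F_P(v_k))=c(S_0,\eta)$, which is nonzero in reduced homology. Let $z_0=F_P(v_0)=c(S_0,\phi_0)$. For $k\geq1$ in $I$, choose $\fr p_k$ so that the class $z_k=F_{P,\fr p_k}(v_k)$ has $\Xi_k(z_k)\neq0$ in reduced homology. By Lemma \ref{detect}(1), $\Xi_k(z_j)=0$ for $j<k$. Hence the $z_k$ are linearly independent in $\HF^+_\red(-Y_0)$.

As $L$ is torsion, the coefficient system is trivial. So $\ul{\HF}^+(-Y_0;R)=\HF^+(-Y_0)\otimes R$, and each $\ul F_{W,\fr s}$ is $F_{W,\fr s}$ times a power of $\zeta$. Thus a given $\fr s$ contributes to $h(z_k\otimes\zeta^i)$ for exactly one $i\in\mathbb Z/a$.

By \eqref{kills}, $h$ kills all $a$ of the classes $z_0\otimes\zeta^i$. For $k\geq1$, Lemma \ref{few} shows that $F_{W,\fr s}(z_k)\neq0$ for at most $k+1$ values of $\fr s$. So $h$ kills at least $a-k-1$ of the classes $z_k\otimes\zeta^i$. Altogether we have $\cN(a,b)$ elements of $\ker h$ which are independent in reduced homology.
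\end{proof}

\begin{rem}
The second case of \cite[Theorem 1.4]{rei} also holds whenever $b_1(Y_0)\leq b_1(Y)$. Suppose $c_\red(S_0,\phi_0)\neq0$, $\tau_{B_1}(S,\phi)<-a$ with $a\geq0$, and $\tau_{B_i}(S,\phi)<0$ for some $i\neq1$. Then \eqref{kills} holds with $a+1$ in place of $a$. The classes $z_0\otimes\zeta^i$ now give $\dim\HF^+_\red(Y)\geq a+1$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{two}]
For $k\in I$, let $\fr u_k$ index the nonzero term in Lemma \ref{detect}(2). Let $\fr p_k$ and $\fr q_k$ be its restrictions to $P$ and $Q$, and set
$$\ul z_k=\ul F_{P,\fr p_k}(v_k)\in\ul{\HF}^+(-Y_0;R).$$
By \eqref{twisted} and Lemma \ref{detect},
$$\ul F_{Q,\fr q_k}(\ul z_k)=c(S_0,\eta)\otimes\zeta^{\mu(\fr u_k)},\qquad \ul F_{Q,\fr q_k}(\ul z_j)=0\ \text{ for }j<k.$$
These maps are $R$-linear and $U$-equivariant, and $c_\red(S_0,\eta)\neq0$. So the classes $\zeta^i\ul z_k$, for $i\in\mathbb Z/a$ and $k\in I$, are linearly independent over $\ff$ modulo a high power of $U$.

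By \eqref{twisted} and Theorem \ref{triangle}, $h(\zeta^i\ul z_k)$ is the sum of the classes $F_{P\cup W,\fr u}(v_k)$ with $\fr u|_P=\fr p_k$ and $\mu(\fr u)\equiv-i\pmod a$. By Lemma \ref{few}, it vanishes for at least $a-k-1$ values of $i$.

When $k=0$, at most one of the classes $F_{P\cup W,\fr u}(v_0)$ with $\fr u|_P=\fr p_0$ is nonzero. Their sum is $F_W(F_{P,\fr p_0}(v_0))$. Since $P$ is natural, $F_{P,\fr p_0}(v_0)$ is $0$ or $c(S_0,\phi_0)$, so this sum vanishes by \eqref{kills}. Hence every one of these classes is zero, and $h$ kills all $a$ of the classes $\zeta^i\ul z_0$. Again we have found $\cN(a,b)$ independent elements of $\ker h$.
\end{proof}

\section{Applications}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{threshold}]
Let $b=\lfloor2d/a\rfloor+1$, so that $1\leq b\leq a$. If $b<a$, then $\cN(a,b)\geq ab/2>d$. If $b=a$, then $\cN(a,b)=\binom a2+1>d$. In either case, Theorem \ref{two} gives $\tau_B(S_0,\phi_0)\leq b$.
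\end{proof}

\begin{proof}[Proof of Corollary \ref{cyclic}]
Twist coefficients are homogeneous, and capping off commutes with taking powers. For (1), apply Theorem \ref{two} to $\phi^n$ with $a=\lceil nx\rceil-1$ and $b=\lceil ny\rceil-1$. For (2), apply Theorem \ref{lspace} to $\phi^n$.
\end{proof}

\subsection{Examples}

\begin{ex}\label{brieskorn}
The order of growth in Theorem \ref{two} is optimal. Let $(S,\rho)$ be the open book of the torus link $T(2,4)$, so that $\rho^4=D_{B_1}D_{B_2}$. For $q\geq2$, take $\phi=D_{B_1}^{-q}D_{B_2}^q\rho$. Then $\tau_{B_1}(S,\phi)=\frac14-q$ and $\tau_B(S_0,\phi_0)=q+\frac14$.

The manifold $Y$ is surgery on $T(2,4)$ with slopes $-2\pm1/q$. Up to orientation, this is the Brieskorn sphere $\Sigma(2,4q-1,4q+1)$. For a Brieskorn sphere, $\dim\HF^+_\red$ is at most the absolute value of the Casson invariant, by \cite{osplumb} and \cite[Theorem 1.3 and Corollary 9.8]{osgraded}. That invariant is one eighth of the signature of the Milnor fiber \cite{nw}, and the Milnor number here is $4q(4q-2)$. Therefore
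$$\tbinom{q-1}2+1\leq\dim\HF^+_\red(Y)<2q^2,$$
where the lower bound is Theorem \ref{two}.
\end{ex}

\begin{ex}\label{cable}
In the notation of Proposition \ref{straight}, take $\phi=D_{B_1}^{-a}D_{B_2}^\ell D_C^a\psi$. Then $\tau_{B_1}(S,\phi)=-a$ and $\tau_{B_2}(S,\phi)=\ell$, while $\tau_B(S_0,\phi_0)>\ell+a$.

Capping off $B_2$ gives $S^3$. So $Y$ is an integer surgery on a knot in $S^3$ which does not depend on $\ell$, and the surgery coefficient tends to $+\infty$ with $\ell$. By the large surgery formula, $\dim\HF^+_\red(Y)$ is eventually constant in $\ell$. This is why $\cN(a,b)$ must be bounded in $b$.

When $a=1$ the knot is $T(2,2g+1)$, so $Y$ is an L-space for large $\ell$. Hence $\tau_{B_1}<-1$ cannot be weakened to $\tau_{B_1}\leq-1$ in Theorem \ref{lspace}. Inverting $\phi$ shows the same for the other inequality.
\end{ex}

\begin{ex}\label{homol}
The monodromy $D_{B_1}^{-a}D_{B_2}D_{B_3}^{-1}$ on a pair of pants describes $S^3$ for every $a$; compare \cite[Example 5.1]{rei}. At $B_3$, take the boundary connected sum with any open book for a manifold $Y$ with $c_\red\neq0$. We obtain open books for the fixed manifold $Y$ with $\tau_{B_1}=-a$. Capping off $B_1$ gives the connected sum of $Y$ with the tight $S^1\times S^2$, so $c_\red(S_0,\phi_0)\neq0$. Thus Theorem \ref{general} is false without its homological hypothesis.
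\end{ex}

\begin{ex}\label{indep}
Let $S$ have genus two and $r=2$. Let $\delta_i$ be $\tau_{B_i}$ minus the coefficient at $B_i$ after the other component is capped off. Each $\delta_i$ is a homogeneous quasimorphism which ignores boundary twists, and $(\delta_1,\delta_2)(D_C)=(-1,-1)$.

Take a chain of curves $a_1,\dots,a_4$, and a curve $a_1'$ which is disjoint from $a_3$ and $a_4$, meets $a_2$ once, and bounds a pair of pants with $a_1$ and $B_1$. Let
$$\chi=D_{a_1}^2D_{a_1'}^{-1}D_{a_2}D_{a_3}D_{a_4}.$$
There is an arc from $B_1$ to $B_2$ which meets only $a_1$, and another which meets only $a_1'$. They are sent in opposite directions, so both twist coefficients of $\chi$ vanish. After $B_2$ is capped off, the two arcs join into one arc which is sent to the right at one end and to the left at the other. So the capped coefficient at $B_1$ vanishes too. Capping off $B_1$ gives the monodromy of $T(2,5)$, whose coefficient is $\frac1{10}$.

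Hence $(\delta_1,\delta_2)(\chi)=(0,-\frac1{10})$, and $(\delta_1,\delta_2)(\chi^{-20m}D_C^m)$ is within a bounded distance of $(-m,m)$. Add boundary twists to $\chi^{-20m}D_C^m$ so that both capped coefficients lie in $(-1,1)$. For large $m$, Theorem \ref{lspace} shows that the ambient manifold is not an L-space.
\end{ex}

\section{Further Directions and Questions}

Our results for $r=2$ all require twisting of opposite signs. In the other case Proposition \ref{straight} points the wrong way, and we have no bound.

\begin{que}
Is there a constant $c$ such that $\min\{|\tau_{B_1}|,|\tau_{B_2}|\}\leq c$ for every open book of an L-space with positive genus and two binding components?
\end{que}

Theorem \ref{lspace} produces only one nonzero class. The L-space conjecture also predicts taut foliations in its setting, which the contact-geometric methods of Massoni and Zung \cite{mz} may be able to supply.

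\begin{que}
Does Theorem \ref{two} hold with $\tau_{B_2}(S,\phi)$ in place of $\tau_B(S_0,\phi_0)$? If $Y$ is irreducible and satisfies the hypotheses of Theorem \ref{lspace}, does it carry a co-orientable taut foliation?
\end{que}

Finally, Theorem \ref{general} uses twisting at only one of the components $B_2,\dots,B_r$.

\begin{que}
Is there a lower bound of degree $r$ which uses the twisting at all of them?
\end{que}

\end{document}
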